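# Exact two-collision gates for decoherence free quantum repeaters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an exact controlled phase gate between two qubits, each stored in the decoherence free subspace (DFS) of four atoms, from nearest neighbor hopping and two collision steps. The gate works for bosons and fermions in the single-band Hubbard model, moves only two atoms of each qubit, and needs no ancilla. The shortest known sequence of pairwise exchange pulses for this task has twelve pulses, and the known four-atom lattice gates are approximate. We prove that a single collision step on four atoms can never entangle the qubits, so that two steps are optimal. For fermions we also give an exact gate at constant interaction strength. In the repeater of Klein, Dorner, Moura Alves, and Jaksch, the gate removes the unprotected auxiliary qubit. All modules then have unit fidelity in the noise model for which that scheme guarantees 98.7%.

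## I. Introduction

Stray fields are a main source of decoherence for trapped atoms, and they are nearly uniform over a small register. States of zero total spin do not couple to uniform fields, and four spin-1/2 atoms suffice to store a qubit in such a DFS [1,2]. The encoding suits quantum repeaters [3], whose memories must survive long waiting times. The difficulty is to entangle two encoded qubits without giving up the protection.

Klein *et al.* [4] designed a repeater in which an auxiliary atom mediates the gate between DFS qubits. This atom dephases, and the guaranteed fidelity of the purification module is 98.7%. A later study of the complete repeater identified the auxiliary atom as the main limitation [5]. A related proposal for ions protects against collective dephasing only [6].

Gates without an auxiliary atom are also known. Exchange interactions are universal on the DFS [2,7]. The shortest exact sequence of pairwise pulses known to us is that of Fong and Wandzura [8], which has twelve pulses even with unrestricted connectivity [9,10]. The best known sequence for an arbitrary controlled phase has 25 nontrivial pulses [11]. Moreover, no sequence of exchange pulses on only four of the spins gives an entangling gate free of leakage [12]. Simultaneous exchange couplings shorten the sequences [13], and a numerical search with ring exchange and diagonal couplings found a five-pulse gate [14]. For atoms, both options rely on a perturbative spin model.

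The closest earlier work is that of Jiang *et al.* [15]. They convert the singlet or triplet character of two atom pairs into site occupations and imprint a phase by resonant tunneling into an excited band. We adopt their idea of using occupations as the control. Their gate is approximate, because it requires an adiabatic tilt and neglects off-resonant tunneling.

We will show that the single-band Hubbard model contains an exact gate of this kind. It runs on the time scale of hopping and needs two collision steps, each acting on two double wells in parallel. A third step gives an arbitrary controlled phase. The ingredients are Hong–Ou–Mandel interference [16] and the sensitivity of a Kerr phase to particle number parity, which is familiar from quantum optics [17]. Our contributions are the gate sequences, the proof that two steps are minimal, and the resulting repeater node. Recent two-atom collisional gates in superlattices [18,19] demonstrate the type of control required.

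In Sec. II we reduce the repeater to two operations and determine the effect of collective noise. In Sec. III we implement these operations and discuss their optimality, duration, and stability. Sec. IV concludes. We set $\hbar=1$.

## II. Quantum repeaters without unprotected qubits

The nested protocol [3] alternates entanglement swapping and purification. Following Ref. [4], we divide it into six modules: (1) the memory, (2) the transfer of a flying qubit to the memory, (3) purification with a flying pair, (4) entanglement swapping, (5) transfer between memories, and (6) purification with a stored pair.

Let $V_{jk}$ swap the internal states of atoms $j$ and $k$. Then $P^{s}_{jk}=(1-V_{jk})/2$ and $P^{t}_{jk}=(1+V_{jk})/2$ project on their singlet and triplet. We need two unitary operations. The first is an exchange pulse, which gives the singlet of two neighboring atoms an arbitrary phase relative to the triplet. The second acts on two pairs $(1,2)$ and $(1',2')$, in any spin state, as

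$$
C=1-2P^{t}_{12}P^{t}_{1'2'} . \tag{1}
$$

Both are derived in Sec. III from a Hamiltonian that commutes with the total spin.

### A. Realization of the modules

#### 1. Module 1: Memory and single qubit rotations

The logical states are [2,4]

$$
\begin{aligned}
|0\rangle_L&=\tfrac12(|01\rangle-|10\rangle)^{\otimes2},\\
|1\rangle_L&=\tfrac1{2\sqrt3}\left[2|1100\rangle+2|0011\rangle-(|01\rangle+|10\rangle)^{\otimes2}\right].
\end{aligned} \tag{2}
$$

On this space

$$
V_{12}=V_{34}=-Z,\qquad V_{23}=(\sqrt3X+Z)/2 .
$$

Exchange pulses on $(1,2)$ and $(2,3)$ therefore rotate the qubit about two different axes and generate all single qubit gates [7]. For two DFS qubits, Eq. (1) is the controlled phase (CPHASE) gate $\mathrm{diag}(1,1,1,-1)$.

A rotation by $\alpha$ about the second axis takes $Z$ to a direction with $z$ component $(1+3\cos\alpha)/4$. This vanishes for $\cos\alpha=-1/3$, so two exchange pulses can take $Z$ to $X$. A CNOT gate thus consists of $C$ and four exchange pulses.

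#### 2. Module 2: Transfer from a flying qubit and readout

We replace the auxiliary atom of Ref. [4] by an interface pair of the same species as the memory atoms. Its states

$$
|0\rangle_I=\frac{|01\rangle-|10\rangle}{\sqrt2},\qquad |1\rangle_I=\frac{|01\rangle+|10\rangle}{\sqrt2} \tag{3}
$$

form the two-atom DFS for dephasing, which was suggested as a memory in Ref. [5]. They are a singlet and a triplet, so $C$ also acts as a CPHASE gate between the interface and a memory. The states $|\pm\rangle_I=(|0\rangle_I\pm|1\rangle_I)/\sqrt2$ equal $|01\rangle$ and $-|10\rangle$. They are distinguished by measuring the two atoms.

A photonic qubit occupies one of two modes. Each mode is mapped onto one interface atom by the cavity process of Ref. [20], which flips the atom from $|0\rangle$ to $|1\rangle$ if the photon is present. As in Ref. [4], we take the photon-to-atom mapping and the atomic measurements to be ideal. With the memory prepared in $|+\rangle_L$ we have

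$$
C\,|+\rangle_L\big(\alpha|+\rangle_I+\beta|-\rangle_I\big)
=\frac{(\alpha|0\rangle_L+\beta|1\rangle_L)|+\rangle_I+(\alpha|1\rangle_L+\beta|0\rangle_L)|-\rangle_I}{\sqrt2}. \tag{4}
$$

Measuring the interface completes the transfer, up to a known $X$ gate.

The same operations read out a memory without destroying it. If the interface starts in $|+\rangle_I$, the gate $C$ leaves it in $|\pm\rangle_I$ for $Z=\pm1$.

#### 3. Modules 3 to 6: Purification, swapping, and transfer between memories

Module 6 consists of rotations, a CNOT gate, and a readout at each end of the link [21]. Module 3 reduces to it once the flying qubit has been transferred to a spare memory. Module 4 is a Bell measurement, that is, a CNOT gate, a rotation, and two readouts. Module 5 is Eq. (4) with a memory in place of the interface, together with rotations. No further operations are needed.

### B. Decoherence

The noise model of Ref. [4] is

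$$
H_I=\mathbf S\cdot\mathbf b , \tag{5}
$$

where $\mathbf S$ is the total spin of the atoms at a node and $\mathbf b$ may be a classical or a quantum field. For the auxiliary atom only the dephasing component $b_z$ is retained [4,5]. With dephasing rate $\gamma$ and gate time $t$, the CNOT gate of Ref. [4] has fidelity $(1+e^{-\gamma t})^2/4$, and the purification fidelity is bounded below by $1-(3/2+\sqrt2)\gamma t$.

In our scheme the control Hamiltonian commutes with $\mathbf S$ at all times. A state of memory qubits is therefore annihilated by all components of $\mathbf S$ throughout every gate. When an interface pair takes part, the state is still annihilated by $S_z$, also after the measurement. Hence the field decouples, and in this noise model

$$
F=1 \tag{6}
$$

for all modules, whatever the strength or the spectrum of the noise.

Transverse fields do act on the interface, but most of their effect is heralded. Suppose a classical field rotates all spins between the loading and the measurement of the interface, and tilts the $z$ axis by $\vartheta<\pi/2$. The rotation commutes with all pulses. It can be moved to the end, where it acts on the interface alone.

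The rotation leaves $|0\rangle_I$ unchanged and multiplies the amplitude of $|1\rangle_I$ by $c=\cos\vartheta$. The remainder produces the outcomes 00 or 11, which are discarded. If $p$ is the population of $|1\rangle_I$ and $m=1-p+pc$, a run is accepted with probability

$$
1-p+pc^2=(1+c)m-c\ge c^2 .
$$

Its fidelity is $m^2/[(1+c)m-c]$, which is smallest at $m=2c/(1+c)$. Thus

$$
1-F\le\tan^4(\vartheta/2), \tag{7}
$$

and the undetected error is of fourth order in the field.

Finally, $C$ commutes with the total spin of each memory separately. A spin error that has taken one memory out of its DFS therefore never causes leakage in the other. The gate of Ref. [15] shares this property, whereas exchange sequences with leakage control are 60–70% longer than the standard ones [10].

## III. Implementation in arrays of dipole traps

We place two qubits on adjacent rows, with sites $1,\dots,4$ facing sites $1',\dots,4'$. All atoms, including those of the interface, occupy the lowest band. The Hamiltonian is

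$$
H=-\sum_{\langle jk\rangle}J_{jk}(t)\,T_{jk}+U(t)\,D, \tag{8}
$$

with

$$
T_{jk}=\sum_{\sigma=0,1}\big(c^\dagger_{j\sigma}c_{k\sigma}+\text{h.c.}\big),\qquad D=\sum_j\frac{n_j(n_j-1)}2 .
$$

For bosons this is the model of Ref. [4] with its choice $U_a=U_b=U_{ab}$. For fermions it is the usual Hubbard model. Both $T_{jk}$ and $n_j$ commute with $\mathbf S$.

Except in Sec. III B 2, we assume that the interaction can be switched off, as in the fast gates of Ref. [4]. We then have hopping pulses ($U=0$) and collision steps ($J=0$),

$$
B_{jk}(\theta)=e^{i\theta T_{jk}},\qquad K(\varphi)=e^{-i\varphi D}, \tag{9}
$$

where $\theta=\int J\,dt$ and $\varphi=\int U\,dt$. A collision step does nothing to singly occupied sites, so $U$ may be switched globally.

### A. Initialization and rotations of the logical qubit

Consider two sites holding $N$ atoms, and let $\Sigma_{jk}$ interchange the sites. In terms of the occupations $n_\pm$ of the symmetric and antisymmetric orbitals, $T_{jk}=n_+-n_-$ and $\Sigma_{jk}=(-1)^{n_-}$. Therefore

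$$
B_{jk}(\pi/2)=i^N\Sigma_{jk},\qquad B_{jk}(\pi)=(-1)^N . \tag{10}
$$

With one atom per site, $\Sigma_{jk}=V_{jk}$ for bosons and $\Sigma_{jk}=-V_{jk}$ for fermions.

We call such a pair *dark* if $\Sigma_{jk}=-1$ and *bright* if $\Sigma_{jk}=+1$. The dark state is the singlet for bosons and the triplet for fermions. It has $n_+=n_-=1$ and is annihilated by $T_{jk}$. A bright state $\psi$ has $T_{jk}^2\psi=4\psi$, so that

$$
B_{jk}(\theta)\psi=\cos2\theta\;\psi+i\sin2\theta\;\phi,\qquad \phi=T_{jk}\psi/2 . \tag{11}
$$

In the state $\phi$ both atoms share a site. It follows that

$$
E_{jk}(\chi)=B_{jk}(\pi/4)\,K(\chi)\,B_{jk}(\pi/4) \tag{12}
$$

equals $1$ on dark pairs and $-e^{-i\chi}$ on bright pairs. This is an exact exchange pulse, a form of the known collisional exchange gate [22]. It replaces the superexchange pulses of Ref. [4], including those in the preparation of $|0\rangle_L$, which is otherwise unchanged.

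### B. Controlled phase gate

#### 1. Switchable interaction

The gate is built from the two-site sequence $W_{jk}=B_{jk}(\pi/4)K(\pi)B_{jk}(\pi/4)$. On its two sites $D=N(N-1)/2-n_jn_k$, and hence

$$
K(\pi)=(-1)^{N(N-1)/2}(-1)^{n_jn_k}.
$$

For odd $N$ the product $n_jn_k$ is even, and $K(\pi)=(-1)^{(N-1)/2}$ is a constant. The two hopping pulses then combine to $i^N\Sigma_{jk}$.

For even $N$ we have $K(\pi)=(-1)^{N/2+n_j}$, which anticommutes with $T_{jk}$. The two hopping pulses then cancel, and $W_{jk}=K(\pi)$.

For both statistics and all spin states we thus obtain

$$
W_{jk}=\begin{cases} i\,\Sigma_{jk}, & N\text{ odd},\\ 1, & n_j=n_k=1 .\end{cases} \tag{13}
$$

We apply this sequence to the rungs $11'$ and $22'$ at the same time, and write $W=W_{11'}W_{22'}$ and $R=\Sigma_{11'}\Sigma_{22'}$. The gate is

$$
G=B_{12}(\pi/4)\;W\;B_{1'2'}(\pi/2)\;W\;B_{12}(\pi/4). \tag{14}
$$

It contains two collision steps, one in each $W$. There are two cases to check.

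If the pair $(1,2)$ is dark, the outer pulses do nothing. Every site holds one atom whenever a sequence $W$ begins, so $W=1$ both times. Only the central pulse remains, and $G=-\Sigma_{1'2'}$.

If the pair $(1,2)$ is bright, the first pulse gives $(n_1,n_2)=(2,0)$ or $(0,2)$. Both rungs now hold an odd number of atoms, so $W=-R$ interchanges the rows. The central pulse permutes the even occupations of sites $1'$ and $2'$. The rungs remain odd, and again $W=-R$. Since $R\,B_{1'2'}(\pi/2)R=B_{12}(\pi/2)$, the whole sequence equals $B_{12}(\pi)=1$.

Denoting the projectors on dark and bright pairs by $P^d$ and $P^b$, we arrive at

$$
\boxed{\,G=1-2P^{d}_{12}P^{b}_{1'2'}\,} \tag{15}
$$

This identity holds for all sixteen spin states of the four atoms, and every atom pair ends with one atom per site. It gives $G=-CV_{1'2'}$ for bosons and $G=-CV_{12}$ for fermions. The extra swap is a logical $Z$ gate. It can be tracked classically, or removed by a pulse $B(\pi/2)$ on the two idle atoms of that qubit during the central pulse.

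For an arbitrary phase we replace the central pulse by $E_{1'2'}(\chi)$. In the dark case this is the only operation that acts. In the bright case it meets the state $\phi$. Its first half turns $\phi$ into a state with one atom per site, so the collision has no effect and the argument above is unchanged. Three collision steps therefore give

$$
G(\chi)=1-(1+e^{-i\chi})P^{d}_{12}P^{b}_{1'2'} . \tag{16}
$$

#### 2. Constant interaction

For fermions the interaction need not be switched. Fix $U>0$, and let $Q(k,\eta)$ be a square pulse on one bond with

$$
J=\tfrac U4\tan\eta,\qquad \text{duration } \tau=\tfrac{2\pi k}{U}\cos\eta .
$$

Dark pairs are unaffected by it. On the bright states $(\psi,\phi)$ the Hamiltonian is $U(1-\sigma_z)/2-2J\sigma_x$, with level splitting $U/\cos\eta$. For integer $k$ a bright pair therefore returns with the phase $e^{i\pi k(1-\cos\eta)}$. Such commensurate pulses provide all exchange gates.

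For $N=1$ or $3$, the Pauli principle fixes $D=(N-1)/2$. The pulse then equals $e^{-iUD\tau}B(\tfrac{\pi k}2\sin\eta)$.

Now choose $\widetilde W_{jk}=Q(2,\eta_1)Q(1,\eta_2)$ with

$$
e^{i\eta_1}=\frac{11-\sqrt7+i(11+\sqrt7)}{16},\qquad e^{i\eta_2}=\frac{5+\sqrt7+i(5-\sqrt7)}{8}. \tag{17}
$$

These angles satisfy $2e^{i\eta_1}+e^{i\eta_2}=2+2i$. The total duration is thus $4\pi/U$, the hopping area is $\pi$, and the bright phase is $e^{i\pi(3-2)}=-1$. Consequently $\widetilde W_{jk}=-1$ for odd $N$, and $\widetilde W_{jk}=-\Sigma_{jk}$ for $n_j=n_k=1$.

We also need to convert $\psi$ into $\phi$. On the bright states,

$$
Q(\tfrac12,\tfrac\pi4)=ie^{-i\pi/(2\sqrt2)}\,(\sigma_x+\sigma_z)/\sqrt2 ,
$$

and a pause of length $\pi/U$ gives $\sigma_z$. Two such pulses separated by this pause yield $M=-e^{-i\pi/\sqrt2}\sigma_x$.

The gate consists of the following steps:

1. $M$ on $(1,2)$.
2. $\widetilde W$ on both rungs.
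3. $Q(2,\pi/3)$ on $(1',2')$, which lasts $2\pi/U$ and equals $-\Sigma_{1'2'}$.
4. $\widetilde W$ on both rungs.
5. A pause of length $(2-\sqrt2)\pi/U$.
6. $M$ on $(1,2)$.

If $(1,2)$ is dark, the result is $R(-\Sigma_{1'2'})R=-\Sigma_{12}=1$.

If $(1,2)$ is bright, steps 2 and 4 are trivial. The doubly occupied site collects the phase $e^{-2\pi i}$ in step 3, and its phase from step 5 cancels $M^2=e^{-i\sqrt2\pi}$. The result is $-\Sigma_{1'2'}$.

Hence the sequence gives exactly

$$
\widetilde G=1-2P^s_{12}P^s_{1'2'}=-CV_{12}V_{1'2'} . \tag{18}
$$

It takes the time $(14+\sqrt2)\pi/U$ and never requires $J>\sqrt3U/4$.

#### 3. Minimal number of collisions

An entangling gate must involve at least two atoms of each qubit. Otherwise it commutes with all permutations of three idle atoms of one qubit, and these generate every operator on that qubit. For gates on four atoms we prove the following in Appendix A.

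*Let two atoms of each qubit, bosons or fermions, move in an array with any finite number of otherwise empty sites, while the other four atoms stay isolated. Let the evolution be $L_2KL_1$, where $L_1$ and $L_2$ are arbitrary spin-independent noninteracting evolutions and*

$$
K=\prod_k\zeta_k^{\,n_k(n_k-1)/2},\qquad|\zeta_k|=1, \tag{19}
$$

*is a collision step with arbitrary site-dependent phases. If this evolution preserves the space of the two DFS qubits, it acts there as a product of single qubit gates.*

Equation (14) therefore uses the smallest possible number of atoms and, for this number of atoms, the smallest possible number of collision steps.

### C. Gate times and stability

The hopping areas in Eq. (14) add up to $2\pi$, and so do the collision phases. Neglecting switching times,

$$
t_G=2\pi/J+2\pi/U . \tag{20}
$$

For the sodium lattice of Ref. [4], $\pi/2J=0.23$ ms. With $U=10J$ we obtain $t_G\approx1.0$ ms. A CNOT gate takes at most $4\pi/J+10\pi/U\approx2.3$ ms, compared with the 28 ms quoted in Ref. [4], where a single $x$ rotation by $\pi$ takes 5 ms. Part of this gain is due to the faster rotations of Eq. (12).

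We now allow for the following imperfections:

- relative errors of at most $\epsilon_J$ in the hopping and $\epsilon_U$ in the interaction;
- a residual interaction $U_r$ during the hopping pulses;
- an extra energy $U_3$ of triply occupied sites during the collisions [23];
- site offsets of at most $\delta$;
- local deviations of at most $\delta b$ from the collective field.

Appendix B shows that the fidelity of $G$ obeys, for every input state,

$$
\sqrt{1-F}\le6\pi\epsilon_J+2\pi d\left(\epsilon_U+\frac{|U_r|}J\right)+\pi\left|\frac{U_3}U\right|+4(\delta+\delta b)\,t_G . \tag{21}
$$

Here $d=3/2$ for bosons, while $d=1$ and $U_3=0$ for fermions. For example, $\epsilon_J=\epsilon_U=10^{-3}$ alone gives $1-F<8\times10^{-4}$.

This is a worst-case bound, and we do not claim a better tolerance to miscalibration than Ref. [4]. Fermions are the more favorable choice, since their contact interaction is automatically spin independent and no site ever holds three atoms.

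## IV. Conclusion

We have shown that two collision steps, combined with nearest neighbor hopping, produce an exact CPHASE gate between four-atom DFS qubits. The gate acts on four atoms, on which exchange pulses cannot entangle the qubits at all, and we proved that one collision step on these atoms is not enough. For fermions an exact gate also exists at constant interaction. Together with a two-atom interface, these gates remove the dephasing error of the auxiliary atom from every repeater module.

The exactness refers to the single-band Hamiltonian of Eq. (8). Atom loss and excitation of higher bands are not included, and the field must be uniform across both qubits during a gate. Our lower bound concerns gates on four atoms in which hopping and collisions alternate. Whether one collision step can suffice when more atoms take part remains open.

## Appendix A: One collision step does not entangle

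Write $x_k=c^\dagger_{k0}$ and $y_k=c^\dagger_{k1}$. Fock states are then polynomials in commuting (bosons) or anticommuting (fermions) variables. For an orbital $u$ let $u(x)=\sum_ku_kx_k$, and let $e_k$ be the unit vector of site $k$.

The evolution $L_1$ takes the four occupied sites to orthonormal orbitals $u_1,u_2$ for the first qubit and $u_3,u_4$ for the second. Define the triplet and singlet states

$$
\begin{aligned}
f_1&=u_1(x)u_2(x),& f_0&=u_1(x)u_2(y)-u_1(y)u_2(x),\\
g_1&=u_3(y)u_4(y),& g_0&=u_3(x)u_4(y)-u_3(y)u_4(x).
\end{aligned}
$$

Primes denote the same objects built with $L_2^{-1}$ in place of $L_1$.

The evolution commutes with the swaps of the idle pairs, which equal $-Z$ on the two qubits. It therefore multiplies each logical state $|ab\rangle_L$ by a phase $\lambda_{ab}$. Projecting the idle atoms on suitable spin states in Eq. (2) gives

$$
K(f_ag_b)=\lambda_{ab}f'_ag'_b . \tag{A1}
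$$

We must show that $\lambda_{00}\lambda_{11}=\lambda_{01}\lambda_{10}$.

Each monomial has a vector of site occupations. Let $\operatorname{supp}q$ be the set of these vectors for a polynomial $q$, and let $q^{(n)}$ be the part of $q$ with occupations $n$. For integer vectors define

$$
\omega(m,n)=\prod_k\zeta_k^{m_kn_k},
$$

which is multiplicative in each argument. Let $\tau_n$ be the single-particle unitary that multiplies $x_k$ and $y_k$ by $\zeta_k^{n_k}$. It commutes with $K$ and multiplies a monomial with occupations $m$ by $\omega(m,n)$. From Eq. (19),

$$
K(pq)=\sum_n(\tau_nKp)\,(Kq^{(n)}). \tag{A2}
$$

Let $\Lambda_f$ and $\Lambda_g$ be the additive groups generated by differences within $\operatorname{supp}f_1$ and $\operatorname{supp}g_1$. Since $f_1$ contains only $x$ variables and $g_1$ only $y$ variables, Eqs. (A1) and (A2) imply $\tau_nKf_1\propto f_1'$ for every $n\in\operatorname{supp}g_1$. With the symmetric argument we obtain

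$$
\tau_vf_1\propto f_1\ \ (v\in\Lambda_g),\qquad\tau_vg_1\propto g_1\ \ (v\in\Lambda_f). \tag{A3}
$$

### 1. Bosons

Let $\Lambda_A$ be generated by the vectors $e_k-e_l$ for which $u_1$ is nonzero on both $k$ and $l$, or $u_2$ is. It contains all differences within $\operatorname{supp}f_0\cup\operatorname{supp}f_1$. Define $\Lambda_B$ likewise from $u_3$ and $u_4$.

Suppose that $\tau_vf_1=\mu f_1$. Unique factorization leaves two possibilities:

- $\tau_v$ rescales $u_1$ and $u_2$. This is equivalent to $\omega(\Lambda_A,v)=1$ and gives $\tau_vf_0=\mu f_0$.
- $\tau_v$ interchanges $u_1$ and $u_2$ up to factors. This gives $\tau_vf_0=-\mu f_0$.

*Step 1.* Fix $n_0\in\operatorname{supp}g_1$. For $n\in\operatorname{supp}g_1$, Eq. (A3) lets us write $\tau_{n-n_0}f_1=\mu_nf_1$ and $\tau_{n-n_0}f_0=s_n\mu_nf_0$ with $s_n=\pm1$. Then

$$
\begin{aligned}
K(f_1g_1)&=(\tau_{n_0}Kf_1)\sum_n\mu_nKg_1^{(n)},\\
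K(f_0g_1)&=(\tau_{n_0}Kf_0)\sum_ns_n\mu_nKg_1^{(n)} .
\end{aligned}
$$

By Eq. (A1), the first sum is proportional to $g_1'$. The polynomial $f_0'$ is irreducible, being a $2\times2$ determinant of independent linear forms. It contains $x$ variables, so it cannot divide the second sum. It is therefore proportional to $\tau_{n_0}Kf_0$, and the second sum is also proportional to $g_1'$.

As $s_{n_0}=1$, all $s_n$ equal 1. Hence $\omega(\Lambda_A,\Lambda_g)=1$, and by symmetry $\omega(\Lambda_f,\Lambda_B)=1$.

*Step 2.* We show that $\omega(\Lambda_A,\Lambda_B)=1$. Assume instead that $\omega(v,w)\ne1$ for some $v\in\Lambda_A$ and some generator $w=e_i-e_j$ of $\Lambda_B$.

By Step 1, $\tau_w$ rescales $f_1$. Since $\omega(v,w)\neq1$, it must interchange $u_1$ and $u_2$, so it has two eigenvectors with opposite eigenvalues in their span. One of them, $p$, has an eigenvalue different from 1. It therefore vanishes outside $\{i,j\}$.

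In the same way $\tau_v$ interchanges $u_3$ and $u_4$. Their span has a basis $r,\bar r$ of eigenvectors of $\tau_v$ with opposite eigenvalues, and hence with disjoint supports. Each of the sites $i$ and $j$ lies in one of these supports. The diagonal entries of $\tau_v$ at $i$ and $j$ have the ratio $\omega(v,w)\ne1$, so the two sites lie in different supports.

Orthogonality of $p$ to $r$ and $\bar r$ now gives $p_i=p_j=0$, which is a contradiction.

*Step 3.* Fix $m_0\in\operatorname{supp}f_1$. For $m\in\operatorname{supp}f_a$ and $n\in\operatorname{supp}g_b$, Step 2 gives

$$
\omega(m,n)=\frac{\omega(m,n_0)\,\omega(m_0,n)}{\omega(m_0,n_0)} .
$$

Therefore

$$
K(f_ag_b)=\frac{(\tau_{n_0}Kf_a)(\tau_{m_0}Kg_b)}{\omega(m_0,n_0)} .
$$

It follows that $K(f_0g_0)\,K(f_1g_1)=K(f_0g_1)\,K(f_1g_0)$ as polynomials. Inserting Eq. (A1) and canceling $f_0'f_1'g_0'g_1'$ proves the claim.

### 2. Fermions

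Let $\mathcal A=\operatorname{span}(u_1,u_2)$ and $\mathcal B=\operatorname{span}(u_3,u_4)$. Equation (A3) now says that $\tau_v$ preserves $\mathcal A$ for $v\in\Lambda_g$, and preserves $\mathcal B$ for $v\in\Lambda_f$.

Call site $k$ *shared* if $\zeta_k\ne1$ and $e_k$ is orthogonal to neither plane. Since $\mathcal A\perp\mathcal B$, such an $e_k$ lies in neither plane.

*Step 1.* Let $k$ be shared. Choose a basis $r,\bar r$ of $\mathcal B$ with $r_k=1$ and $\bar r_k=0$. Pick $j$ with $\bar r_j\neq0$ and subtract a multiple of $\bar r$ so that $r_j=0$. As $r\ne e_k$, there is a third site $l$ with $r_l\ne0$. Both $y_ky_j$ and $y_ly_j$ occur in $g_1$, so $e_k-e_l\in\Lambda_g$.

The unitary $\tau_{e_k-e_l}$ thus commutes with the projector on $\mathcal A$. The normalized projection $p$ of $e_k$ on $\mathcal A$ is then an eigenvector with eigenvalue $\zeta_k\neq1$, and it is not proportional to $e_k$. Its support is therefore exactly $\{k,l\}$, and $\zeta_l=\zeta_k^{-1}$.

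Likewise, the normalized projection $q$ of $e_k$ on $\mathcal B$ is supported on $k$ and exactly one other site. This site is $l$, because $p\perp q$. The shared sites thus form disjoint double wells $\{k,l\}$, each spanned by one orbital $p\in\mathcal A$ and one orbital $q\in\mathcal B$.

*Step 2.* On such a double well $K=z^{(n_k-n_l)(N-1)}$, where $z^2=\zeta_k$ and $N=n_k+n_l$. We absorb the noninteracting factor $z^{n_k-n_l}$ into $L_2$. This leaves $z^{(n_k-n_l)(N-2)}$, which is trivial for $N=2$.

The state $f_1g_1$ has $N=2$ on each of these double wells, and at most one atom on every other site with $\zeta_k\ne1$. Hence $K(f_1g_1)=f_1g_1$. By Eq. (A1),

$$
f_1=\rho f_1',\qquad g_1=\rho'g_1',\qquad\lambda_{11}=\rho\rho' , \tag{A4}
$$

with phases $\rho$ and $\rho'$.

Complete $p$ to an orthonormal basis $p,\bar p$ of $\mathcal A$. The orbital $\bar p$ vanishes on the double well. Expand

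$$
f_0=a_2\,p(x)p(y)+a_1\,[p(x)\bar p(y)+\bar p(x)p(y)]+a_0\,\bar p(x)\bar p(y).
$$

Orthonormality of $u_1$ and $u_2$ gives $|a_0|=|a_2|$.

The $a_0$ term is the part of $f_0g_1$ with $N=1$. Its single atom in the double well occupies $q$, and $K$ moves it to the orbital $(z^{-1}q_k,\,zq_l)$, which is not proportional to $q$. In the $N=1$ part of $f_0'g_1'$, however, this atom occupies $q$, by Eq. (A4). Equation (A1) therefore requires $a_0=a_2=0$.

The same argument applies to $g_0$. All four states $f_ag_b$ thus have $N=2$ on every shared double well, and we may set $\zeta_k=1$ on all shared sites.

*Step 3.* Without shared sites, $K(f_ag_b)=(Kf_a)(Kg_b)$, with $Kf_1=f_1$ and $Kg_1=g_1$. Thus

$$
(Kf_0)\,g_1=(\lambda_{01}/\rho')\,f_0'\,g_1 .
$$

Multiplication by $g_1$ is a partial isometry that preserves the norms of both $Kf_0$ and $f_0'$, so it can be canceled. This gives $Kf_0=(\lambda_{01}/\rho')f_0'$, and similarly $Kg_0=(\lambda_{10}/\rho)g_0'$. Multiplying the two and using Eq. (A4) yields $\lambda_{00}=\lambda_{01}\lambda_{10}/\lambda_{11}$, which completes the proof.

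## Appendix B: Error bound

Let $\psi(t)$ be the ideal state, and let $\mathcal U(t_G,t)$ be the propagator of the perturbed Hamiltonian $H+\delta H$. Any collective field can be included in $H$, because it does not change $\psi(t)$.

The curve $\mathcal U(t_G,t)\psi(t)$ connects the actual output to the ideal output. Its derivative is $i\,\mathcal U(t_G,t)\,\delta H\,\psi(t)$. Its Fubini–Study speed is therefore the standard deviation $\Delta_t$ of $\delta H$ in $\psi(t)$ [24]. The angle between the two outputs is at most the length of the curve, so

$$
\sqrt{1-F}\le\int_0^{t_G}\Delta_t\,dt . \tag{B1}
$$

Standard deviations are subadditive, and each is at most half the range of the eigenvalues that occur. The contributions are as follows.

- **Hopping.** The pulses along the rows act on two atoms and have total area $\pi$. The pulses on the rungs act on four atoms and also have total area $\pi$. Together they contribute at most $(2\pi+4\pi)\epsilon_J$.
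- **Interaction.** During the rung sequences the rungs hold $(2,2)$, $(3,1)$, or $(1,3)$ atoms. At all times $0\le D\le3$ for bosons and $0\le D\le2$ for fermions, so the standard deviation of $D$ is at most $d$. The collisions contribute $2\pi d\,\epsilon_U$, and the hopping pulses contribute $2\pi d\,|U_r|/J$.
- **Triple occupation.** At most one site holds three atoms. This contributes $|U_3|/2$ over the time $2\pi/|U|$.
- **Offsets and fields.** Offsets act nontrivially on the four moving atoms, and field deviations act on eight spins of length $1/2$. They contribute $4\delta\,t_G$ and $4\,\delta b\,t_G$.

The sum of these terms is Eq. (21).

## References

[1] P. Zanardi and M. Rasetti, Phys. Rev. Lett. **79**, 3306 (1997); D. A. Lidar, I. L. Chuang, and K. B. Whaley, Phys. Rev. Lett. **81**, 2594 (1998).

[2] D. Bacon, J. Kempe, D. A. Lidar, and K. B. Whaley, Phys. Rev. Lett. **85**, 1758 (2000).

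[3] H.-J. Briegel, W. Dür, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **81**, 5932 (1998).

[4] A. Klein, U. Dorner, C. Moura Alves, and D. Jaksch, Phys. Rev. A **73**, 012332 (2006).

[5] U. Dorner, A. Klein, and D. Jaksch, arXiv:0711.1831.

[6] M. Zwerger *et al.*, arXiv:1611.07779.

[7] D. P. DiVincenzo *et al.*, Nature **408**, 339 (2000).

[8] B. H. Fong and S. M. Wandzura, Quantum Inf. Comput. **11**, 1003 (2011).

[9] F. Setiawan, H.-Y. Hui, J. P. Kestner, X. Wang, and S. Das Sarma, arXiv:1312.0949.

[10] J. D. Chadwick *et al.*, arXiv:2412.14918.

[11] D. Zeuch and N. E. Bonesteel, arXiv:2001.09341.

[12] D. Zeuch, R. Cipri, and N. E. Bonesteel, arXiv:1402.0551.

[13] I. Heinz *et al.*, arXiv:2409.05843.

[14] B. Antonio and S. Bose, arXiv:1301.2922.

[15] L. Jiang, A. M. Rey, O. Romero-Isart, J. J. García-Ripoll, A. Sanpera, and M. D. Lukin, arXiv:0811.3049.

[16] C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).

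[17] B. Yurke and D. Stoler, Phys. Rev. Lett. **57**, 13 (1986). For a Kerr interferometer that sorts by parity, see N. Meher *et al.*, arXiv:2308.13267, Appendix B.

[18] P. Bojović *et al.*, arXiv:2506.14711.

[19] Y. Kiefer *et al.*, Nature **652**, 609 (2026).

[20] J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997).

[21] D. Deutsch *et al.*, Phys. Rev. Lett. **77**, 2818 (1996).

[22] M. Anderlini *et al.*, Nature **448**, 452 (2007).

[23] P. R. Johnson, E. Tiesinga, J. V. Porto, and C. J. Williams, New J. Phys. **11**, 093022 (2009).

[24] J. Anandan and Y. Aharonov, Phys. Rev. Lett. **65**, 1697 (1990).
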